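\documentclass[12pt,centertags,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IP}{{\rm IP}}
\newcommand{\RP}{{\rm RP}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\ddc}{dd^c}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\wX}{\widetilde X}
\newcommand{\wG}{\widetilde\Gamma}
\newcommand{\wD}{\widetilde\Delta}
\newcommand{\eps}{\varepsilon}

\title[Counting periodic points on Fujiki varieties]{A short proof of the asymptotic formula for periodic points on Fujiki varieties}
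\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dinh and Zhong proved that a meromorphic self-map of a Fujiki variety with dominant topological degree $d_t$ has $d_t^n(1+o(1))$ isolated periodic points of period $n$. We give a short proof which does not assume the smooth case and uses no theory of density of currents. The upper bound comes from the Monge--Amp\`ere mass lost by one function with poles on the diagonal. The lower bound comes from the mean value inequality applied to inverse branches.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Counting periodic points and describing their distribution are basic questions in complex dynamics. They were answered by Lyubich \cite{Lyu83} for rational maps of the Riemann sphere and by Briend and Duval \cite{BD99} for endomorphisms of projective spaces. Following work of Guedj \cite{Gue05}, Dinh, Nguyen and Truong \cite{DNT15} treated meromorphic self-maps of compact K\"ahler manifolds whose topological degree is \textit{dominant}, i.e., larger than all the other dynamical degrees.

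Invariant subvarieties of such systems are usually singular. This led Dinh and Zhong \cite{DZ23} to consider \textit{Fujiki varieties}, that is, compact irreducible reduced complex spaces bimeromorphic to compact K\"ahler manifolds. The purpose of this note is to give a direct proof of their main theorem \cite[Theorem 1.1]{DZ23}, which is the first assertion below. The sets involved are defined in Notation \ref{n:periodic}.

\begin{theorem}\label{t:main1}
Let $f$ be a dominant meromorphic self-map of a Fujiki variety $X$, with dominant topological degree $d_t$. Let $Y$ be a proper analytic subset of $X$ which contains the indeterminacy set of $f$. Then
\[
\#\IP_n^0(X\setminus Y,f)=d_t^n(1+o(1))\qquad\text{as } n\to\infty.
\]
More precisely, for any sets $P_n$ with $\RP_n^0(X\setminus Y,f)\subseteq P_n\subseteq\IP_n(f)$, the measures $d_t^{-n}\sum_{a\in P_n}\delta_a$ converge weakly to the image in $X$ of the equilibrium measure of a K\"ahler model.
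\end{theorem}

As shown in \cite[Corollary 1.3]{DZ23}, this settles a conjecture of Shou-Wu Zhang \cite[Conjecture 1.2.2]{Zha06} on polarized endomorphisms. We have nothing to add to that deduction.

The second theorem of Dinh and Zhong \cite[Theorem 1.5]{DZ23} makes no assumption on the dynamical degrees. It is a by-product of our argument, in the following form. The degrees $\lambda_p(n)$ of $f^n$ and the algebraic entropy $h_a(f)$ are recalled in Definition \ref{d:degrees}.

\begin{theorem}\label{t:main2}
For a dominant meromorphic self-map $f$ of a Fujiki variety, there is a constant $C$ such that $\#\IP_n(f)\leq C\max_p\lambda_p(n)$ for all $n\geq 1$. In particular, $\limsup_{n\to\infty}\frac1n\log\#\IP_n(f)\leq h_a(f)$.
\end{theorem}

\begin{remark}[Strategy towards the proofs]\label{r:strategy}
For the upper bound, we fix a function with logarithmic poles along the diagonal of the possibly singular space $X\times X$. On the graph of $f^n$, its Monge--Amp\`ere measure loses at least one unit of mass for each isolated periodic point. On a generic vertical fibre, it loses exactly one unit. The graphs divided by $d_t^n$ converge to an average of vertical fibres, and the loss is upper semicontinuous. Hence there are at most $d_t^n(1+o(1))$ isolated periodic points, wherever they lie.

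For the lower bound, we construct inverse branches on a ball by induction on their order. At each step we shrink the ball slightly, and we discard the branches which come close to a fixed analytic set or have a large derivative. The discarded proportions are summable. Mixing then produces the periodic points.

Apart from textbook complex geometry, we use only the standard properties of the equilibrium measure (Theorem \ref{t:measure}), on which the earlier proofs also rely.
\end{remark}

\begin{remark}[Comparison with earlier work]\label{r:earlier}
The upper bound in \cite{DZ23} combines the theorems of \cite{DNT15,DNT17}, which rest on the density theory of Dinh and Sibony \cite{DS18}, with a comparison of dynamical degrees on invariant subvarieties and a minimal counterexample argument. The lower bound follows \cite[Section 3]{DNT15}: one builds an obstruction current, slices it by lines, constructs branches on discs, and extends them to balls by a theorem of Sibony and Wong. None of these steps is needed here.

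Several of our ideas are borrowed. The convergence of the graphs (Lemma \ref{l:graphs}) and the plan of combining it with a semicontinuity property are from \cite{DNT15}. Bounding Lelong numbers by a loss of Monge--Amp\`ere mass goes back to Demailly \cite{Dem92}; Vu \cite{Vu20,Vu21} related such losses to density currents. Lemma \ref{l:weight} adapts \cite[Lemma 2.1]{DP04}. Discarding branches of large area is the method of \cite{Lyu83,BD01}. The use of logarithmic integrability along backward orbits and the closing argument by mixing are as in \cite{BD99}, and the shrinking balls are in the spirit of \cite{Prz98}. The contribution of this note lies in Propositions \ref{p:loss} and \ref{p:branches}, which put these ideas in a form that applies directly.

On smooth varieties, bounds like that of Theorem \ref{t:main2} were recently obtained by Li \cite{Li26}, by intersection theory in the projective case, and by Babaee, Dinh and Green-Tripp \cite{BDG26}, by density theory. Luo and Zhou \cite{LZ26} obtain equidistribution from a sharp upper bound by symbolic coding, mainly when an intermediate degree is dominant.
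\end{remark}

Section \ref{s:pre} collects the tools. Theorem \ref{t:main2} is proved in Section \ref{s:main2} and Theorem \ref{t:main1} in Section \ref{s:main1}.

\begin{notation}\label{n:periodic}
Let $\Gamma_n\subseteq X\times X$ be the closure of the graph of $f^n$, and $\Delta$ the diagonal. Points are counted without multiplicity.
\begin{enumerate}
\item $\IP_n(f)$ is the set of $a\in X$ such that $(a,a)$ is isolated in $\Gamma_n\cap\Delta$.
\item $\IP_n^0(A,f)$ is the set of points of $\IP_n(f)$ whose orbits are well defined and contained in a given set $A\subseteq X$.
\item $\RP_n^0(A,f)$ is the set of \textit{repelling} points in $\IP_n^0(A,f)$. These are the smooth points of $X$ at which $f^n$ is holomorphic and all eigenvalues of its differential have modulus greater than $1$.
\end{enumerate}
We put $\ddc=\frac{i}{2\pi}\partial\overline\partial$, so that $(\ddc\log|z|^2)^k=\delta_0$ on $\C^k$. The symbols $\lesssim$ and $\asymp$ denote comparisons up to positive multiplicative constants.
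\end{notation}

\section{Preliminary}\label{s:pre}

Let $f$ be a dominant meromorphic self-map of a Fujiki variety $X$ of dimension $k\geq1$. Fix a holomorphic bimeromorphic map $\pi\colon\wX\to X$ from a compact K\"ahler manifold, and a K\"ahler form $\omega$ on $\wX$ with $\int\omega^k=1$. Let $U$ be a dense Zariski open subset of the smooth locus of $X$ over which $\pi$ is an isomorphism.

Put $F=\pi^{-1}\circ f\circ\pi$ and $\Pi=\pi\times\pi$. The closure $\wG_n$ of the graph of $F^n$ is mapped bimeromorphically onto $\Gamma_n$ by $\Pi$. Denote by $\omega_1,\omega_2$ the pullbacks of $\omega$ from the two factors of $\wX\times\wX$.

\begin{definition}[Dynamical degrees]\label{d:degrees}
For $0\leq p\leq k$, set
\[
\lambda_p(n)=\int_{\wG_n}\omega_1^{k-p}\wedge\omega_2^p,\qquad d_p=\lim_{n\to\infty}\lambda_p(n)^{1/n},\qquad h_a(f)=\max_p\log d_p.
\]
The limits exist and do not depend on the model \cite{DS04,DS05}. The topological degree is $d_t=d_k$, and $\lambda_k(n)=d_t^n$. The positive closed $(1,1)$-current $(F^n)_*\omega$ has mass $\lambda_{k-1}(n)$.
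\end{definition}

The following theorem is due to Guedj \cite{Gue05} for projective manifolds and to Dinh and Sibony in general \cite[Th\'eor\`eme 1.3 of the arXiv version]{DS06}.

\begin{theorem}[Equilibrium measure]\label{t:measure}
If $d_t>d_{k-1}$, there is a probability measure $\mu$ on $\wX$ with the following properties.
\begin{enumerate}
\item For every smooth function $h$, we have $d_t^{-n}(F^n)^*(h\omega^k)\to(\int h\omega^k)\,\mu$ weakly.
\item Quasi-psh functions are $\mu$-integrable. In particular, $\mu$ gives no mass to proper analytic subsets.
\item We have $F^*\mu=d_t\mu$, and $\mu(A\cap F^{-n}(A'))\to\mu(A)\mu(A')$ for all Borel sets $A,A'$.
\end{enumerate}
\end{theorem}

We also need classical facts on Lelong numbers; see \cite[Chapter III, \S\S4, 5, 7]{Dem}. Item (2) below is the comparison theorem, together with the fact that the Lelong number of an analytic set at one of its points is its multiplicity there.

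\begin{theorem}[Lelong numbers]\label{t:lelong}
Let $V$ be an analytic set of pure dimension $k$ in a ball of $\C^L$ with coordinates $w$. Let $\psi$ be a psh function on the ball such that $e^\psi$ is continuous and $V\cap\{\psi=-\infty\}$ is a single point $q$.
\begin{enumerate}
\item The positive measure $(\ddc\psi)^k\wedge[V]$ is well defined. It is the weak limit of $(\ddc\psi_\eps)^k\wedge[V]$ whenever smooth psh functions $\psi_\eps$ decrease to $\psi$.
\item Its mass at $q$ is at least $1$ if $\psi\leq\log|w-q|^2+O(1)$ on $V$ near $q$. This mass equals $1$ if $V$ is smooth at $q$ and $\psi=\log|w-q|^2+O(1)$ on $V$ near $q$.
\item If $T$ is a positive closed $(1,1)$-current on the unit ball of $\C^k$ and $\beta=\ddc|z|^2$, then $r^{2-2k}\int_{|z|<r}T\wedge\beta^{k-1}$ is non-decreasing in $r\in(0,1]$.
\end{enumerate}
\end{theorem}

The next lemma will be applied to the diagonal in $X\times X$ and to an analytic subset of $\wX$.

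\begin{lemma}\label{l:weight}
Let $Z$ be a proper analytic subset of a compact complex variety $W$. There is a smooth function $S\geq0$ on $W$, with zero set $Z$, such that each point of $W$ has a neighbourhood, embedded as an analytic subset of a ball in some $\C^L$, from which $S$ extends smoothly to the ball with the following properties.
\begin{enumerate}
\item $S\asymp|s|^2$ for a holomorphic map $s$ whose components generate the ideal of $Z$ in $W$.
\item For some constant $c>0$, the function $\psi_\eps=\log(S+\eps)+c|w|^2$ is psh for all $\eps\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $W$ by finitely many open sets on which the ideal of $Z$ is generated by the components of a holomorphic map $s_j$. Take a subordinate partition of unity $(\chi_j)$ and put $S=\sum\chi_j|s_j|^2$.

Given a point, choose $i$ such that $\chi_i$ is positive there, and let $s=s_i$. Near this point, each $s_j$ that contributes to the sum equals $H_js$ for a holomorphic matrix $H_j$, with $H_i$ the identity. Extend $s$, $H_j$ and $\chi_j$ to a small ambient ball. Then $S=\langle Qs,s\rangle$, where $Q=\sum\chi_jH_j^*H_j$ is smooth and positive definite. This gives (1).

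Now $S+\eps$ is the squared norm of the holomorphic section $v=(s,\sqrt\eps)$ of a trivial bundle with Hermitian metric $Q\oplus1$. If $R$ is the curvature form of this metric, normalized like $\ddc$, the usual curvature inequality reads
\[
\ddc\log\|v\|^2\geq-\langle Rv,v\rangle/\|v\|^2.
\]
On a smaller ball, the right-hand side is at least $-c\,\ddc|w|^2$, with $c$ independent of $v$. This gives (2) for $\eps>0$, and the case $\eps=0$ follows by a decreasing limit.
\end{proof}

\section{Proof of Theorem \ref{t:main2} and further remarks}\label{s:main2}

Apply Lemma \ref{l:weight} to $\Delta\subseteq X\times X$. After shrinking the neighbourhoods given by the lemma, we can cover $X\times X$ by finitely many of them and find a constant $c_0$ such that
\[
\Omega:=c_0(\omega_1+\omega_2)\geq\Pi^*\ddc(c|w|^2)
\]
over each of them. For $\eps>0$, define the smooth closed form
\[
\Theta_\eps=\Omega+\ddc\log(S\circ\Pi+\eps)
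\]
on $\wX\times\wX$. Over each of the chosen neighbourhoods,
\begin{equation}\label{e:positive}
\Theta_\eps\geq\Pi^*\ddc\psi_\eps\geq0.
\end{equation}
Outside $\wD:=\Pi^{-1}(\Delta)$, these forms converge locally uniformly, as $\eps\to0$, to the smooth semipositive form $\Theta=\Omega+\ddc\log(S\circ\Pi)$. For a $k$-dimensional subvariety $V$ of $\wX\times\wX$, define its \textit{loss of mass} by
\[
\ell(V)=\int_V\Omega^k-\int_{V\setminus\wD}\Theta^k.
\]
Note that $\int_V\Omega^k=\int_V\Theta_\eps^k$ by Stokes' theorem.

\begin{proposition}\label{p:loss}
The following hold.
\begin{enumerate}
\item $\#\IP_n(f)\leq\ell(\wG_n)$ for every $n\geq1$.
\item $\ell(\{x\}\times\wX)=1$ for every $x\in\pi^{-1}(U)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $q_1,\ldots,q_l$ be the isolated points of $\Gamma_n\cap\Delta$, and let $K$ be a compact subset of $\wG_n\setminus\wD$. Place each $q_i$ in one of the chosen neighbourhoods, and denote the corresponding psh functions by $\psi_{i,\eps}$. Let $V_i$ be the intersection of $\Gamma_n$ with a small ambient ball centred at $q_i$. We can arrange that $V_i\cap\Delta=\{q_i\}$ and that the sets $V_1,\ldots,V_l,\Pi(K)$ are pairwise disjoint. Since $\Pi\colon\wG_n\to\Gamma_n$ is bimeromorphic, \eqref{e:positive} gives
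\[
\int_{\wG_n}\Omega^k=\int_{\wG_n}\Theta_\eps^k\geq\int_K\Theta_\eps^k+\sum_{i=1}^l\int_{V_i}(\ddc\psi_{i,\eps})^k.
\]
By Lemma \ref{l:weight}(1), we have $\psi_{i,0}\leq\log|w-q_i|^2+O(1)$. So, by Theorem \ref{t:lelong}(1) and (2), each term of the sum has lower limit at least $1$ as $\eps\to0$. Hence $\int_{\wG_n}\Omega^k\geq\int_K\Theta^k+l$. It remains to let $K$ exhaust $\wG_n\setminus\wD$.

(2) The fibre $V=\{x\}\times\wX$ meets $\wD$ only at $(x,x)$, and $\Pi$ is an isomorphism near this point. By Lemma \ref{l:weight}(1), we have $S\circ\Pi(x,y)\asymp|y-x|^2$ in local coordinates. Thus, near $(x,x)$, the forms $\Theta_\eps|_V$ have smooth psh potentials decreasing to a function of the form $\log|y-x|^2+O(1)$. By Theorem \ref{t:lelong}(1) and (2), the measures $\Theta_\eps^k|_V$ converge to $\Theta^k|_{V\setminus\wD}+\delta_{(x,x)}$. They all have mass $\int_V\Omega^k$ and $V$ is compact, so $\ell(V)=1$.
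\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main2}]
Since $\Theta\geq0$, Proposition \ref{p:loss}(1) gives
\[
\#\IP_n(f)\leq\int_{\wG_n}\Omega^k=c_0^k\sum_{p=0}^k\binom kp\lambda_p(n).\qedhere
\]
\end{proof}

\begin{remark}[Multiplicities]\label{r:mult}
Suppose that $q_i=(a,a)$, where $a$ is a smooth point of $X$. By the comparison theorem, the mass of $(\ddc\psi_{i,0})^k\wedge[V_i]$ at $q_i$ is the local degree of $(x,y)\mapsto x-y$ on $\Gamma_n$, that is, the multiplicity of the periodic point $a$. So Theorem \ref{t:main2} and Proposition \ref{p:upper} below remain true when all smooth periodic points are counted with multiplicity. This includes the points outside $U$, a case left open in \cite[Remark 1.2]{DZ23}.
\end{remark}

\section{Proof of Theorem \ref{t:main1}}\label{s:main1}

From now on $f$ has a dominant topological degree, and $\mu$ is the measure of Theorem \ref{t:measure}.

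\subsection{Lower bound}\label{sub:lower}

Let $\widehat\Gamma$ be a resolution of singularities of $\wG_1$, with projections $\tau_1,\tau_2$ to $\wX$. Choose a non-empty proper analytic subset $E$ of $\wX$ which contains $\pi^{-1}(Y\cup(X\setminus U))$ and outside which $\tau_1$ is an isomorphism. Put
\[
\Sigma=\tau_2\big(\Crit(\tau_2)\cup\tau_1^{-1}(E)\big),\qquad X^\circ=\tau_1\big(\tau_2^{-1}(\wX\setminus\Sigma)\big).
\]
Then $\Sigma$ is a proper analytic subset of $\wX$, the open set $X^\circ$ is disjoint from $E$, and
\[
F\colon X^\circ\to\wX\setminus\Sigma
\]
is an unramified covering of degree $d_t$. In this subsection, all iterates and preimages refer to this covering.

An \textit{inverse branch of order $n$} on a ball $B$ is a holomorphic map $g\colon B\to\wX$ such that $g,F\circ g,\ldots,F^{n-1}\circ g$ take values in $X^\circ$ and $F^n\circ g=\mathrm{id}$. Distinct branches of order $n$ on $B$ have disjoint images. If $g(B)$ avoids $\Sigma$, then $g$ has exactly $d_t$ \textit{lifts}, i.e., branches $h$ of order $n+1$ with $F\circ h=g$.

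Since $\mu(\Sigma)=0$ and $F^*\mu=d_t\mu$, every Borel set $A$ satisfies
\begin{equation}\label{e:transfer}
\int\#\big(F^{-n}(a)\cap A\big)\,d\mu(a)=d_t^n\mu(A).
\end{equation}
In particular, $\#F^{-n}(a)=d_t^n$ for $\mu$-almost every $a$, and $\mu(F^{-n}(A))=\mu(A)$. Moreover, $\mu(g(B))=d_t^{-n}\mu(B)$ for every branch $g$ of order $n$ on $B$.

\begin{lemma}\label{l:distance}
The function $\log\dist(\cdot,\Sigma)$ is $\mu$-integrable. Moreover, there is an integer $m\geq1$ such that $\|DF(b)^{-1}\|\lesssim\dist(F(b),\Sigma)^{-m}$ for $b\in X^\circ$.
\end{lemma}

\begin{proof}
Lemma \ref{l:weight}, applied to $\Sigma\subseteq\wX$, gives a quasi-psh function bounded above by $2\log\dist(\cdot,\Sigma)+O(1)$. The first assertion thus follows from Theorem \ref{t:measure}(2).

Fix a Hermitian metric on $\widehat\Gamma$. The \L ojasiewicz inequality says that a holomorphic function is locally bounded below, in modulus, by a constant times a power of the distance to its zero set. As $\tau_2$ is Lipschitz and maps $\Crit(\tau_2)$ into $\Sigma$, we get $|\det D\tau_2|\gtrsim\dist(\tau_2(\cdot),\Sigma)^m$ on $\widehat\Gamma$ for some $m$. Since $(DF)^{-1}=D\tau_1\circ(D\tau_2)^{-1}$, Cramer's rule gives the second assertion.
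\end{proof}

Fix $\rho\in(0,1)$ such that $\rho^2>d_{k-1}/d_t$.

\begin{proposition}\label{p:branches}
For $\mu$-almost every $a\in\wX$ and every $\eps>0$, there are a coordinate ball $B$ centred at $a$, an integer $N$, and families $\G_n$ $(n\geq N)$ of inverse branches of order $n$ on $B$ such that:
\begin{enumerate}
\item every element of $\G_{n+1}$ is a lift of an element of $\G_n$;
\item $\#\G_n\geq(1-\eps)d_t^n$;
\item $\|Dg\|\lesssim\rho^n$ on $B$ for $g\in\G_n$, with a constant independent of $g$ and $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\sigma=\rho^{1/(m+1)}$ and
\[
\Sigma_n=\{\dist(\cdot,\Sigma)<3\sigma^n\},\qquad e_n(a)=d_t^{-n}\,\#\big(F^{-n}(a)\cap\Sigma_n\big).
\]
By \eqref{e:transfer} and Lemma \ref{l:distance}, we have $\int\sum_n e_n\,d\mu=\sum_n\mu(\Sigma_n)<\infty$. So $\mu$-almost every $a$ satisfies $\sum_n e_n(a)<\infty$ and $\#F^{-n}(a)=d_t^n$ for all $n$. Fix such a point, and coordinates $z$ centred at $a$ and defined beyond the closed unit ball. For $0<r<1/2$, let
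\[
B_n=\{|z|<r(1+1/n)\}.
\]
Call an inverse branch $g$ of order $n$ on $B_n$ \textit{good} if $r\|Dg\|\leq\rho^n$ on $B_n$. The norm is taken from the Euclidean metric to the K\"ahler metric. Until the last paragraph of the proof, all constants are independent of $r$, $n$ and the branches.

Let $g$ be good, with $g(a)\notin\Sigma_n$. Then $g(B_n)$ lies within $2\rho^n\leq2\sigma^n$ of $g(a)$, hence at distance at least $\sigma^n$ from $\Sigma$. So $g$ has $d_t$ lifts $h$ on $B_n$. By Lemma \ref{l:distance}, they satisfy
\[
r\|Dh\|\lesssim\sigma^{-mn}\rho^n=\sigma^n.
\]
Fix a finite atlas of $\wX$ in whose charts $\omega$ is comparable to the Euclidean metric. For $n\geq n_0$, with $n_0$ independent of $r$, the image $h(B_n)$ is so small that it lies in one chart. There the entries of $Dh$ are holomorphic functions. The ball of radius $r/(n(n+1))$ about any point of $B_{n+1}$ is contained in $B_n$, so the mean value inequality gives
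\[
\sup_{B_{n+1}}r^2\|Dh\|^2\lesssim n^{4k}\,r^{2-2k}\int_{B_n}h^*\omega\wedge\beta^{k-1}.
\]
Sum over all the lifts $h$ of all such $g$. They are distinct inverse branches of $F^{n+1}$, so $\sum_h h^*\omega\leq(F^{n+1})_*\omega$ on $B_n$. Theorem \ref{t:lelong}(3) then yields
\[
\sum_h\sup_{B_{n+1}}r^2\|Dh\|^2\lesssim n^{4k}\int_{|z|<1}(F^{n+1})_*\omega\wedge\beta^{k-1}\lesssim n^{4k}\lambda_{k-1}(n+1).
\]
Therefore at most $e_n'd_t^{n+1}$ of these lifts fail to be good on $B_{n+1}$, where
\[
e_n'=C\,n^{4k}\,\frac{\lambda_{k-1}(n+1)}{(\rho^2d_t)^{n+1}}
\]
and $C$ is independent of $r$ and $n$. The choice of $\rho$ ensures that $\sum_n e_n'<\infty$.

First choose $N\geq n_0$ such that $\sum_{n\geq N}(e_n(a)+e_n')<\eps$. Then choose $r$ so small that the $d_t^N$ local inverses of $F^N$ at $a$ are good inverse branches on $B_N$; they form $\G_N$. Given $\G_n$, remove the branches $g$ with $g(a)\in\Sigma_n$, lift the others, and let $\G_{n+1}$ consist of the lifts that are good on $B_{n+1}$. Since distinct branches take distinct values at $a$,
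\[
d_t^{-n-1}\,\#\G_{n+1}\geq d_t^{-n}\,\#\G_n-e_n(a)-e_n'.
\]
The restrictions of these branches to $B=\{|z|<r\}$ satisfy (1), (2) and (3).
\end{proof}

Let $R_n$ be the set of repelling fixed points of $F^n$ whose orbits lie in $X^\circ$.

\begin{proposition}\label{p:lower}
Every open set $W\subseteq\wX$ satisfies $\liminf_{n\to\infty}d_t^{-n}\,\#(R_n\cap W)\geq\mu(W)$.
\end{proposition}

\begin{proof}
Fix $\eps\in(0,1)$, and let $B$ and $\G_n$ be as in Proposition \ref{p:branches}. We claim that for every compact set $K\subseteq B$ and every open neighbourhood $K'$ of $K$,
\begin{equation}\label{e:local}
\liminf_{n\to\infty}d_t^{-n}\,\#(R_n\cap K')\geq(1-\eps)\mu(K).
\end{equation}
We may assume $\mu(B)>0$. Let $G_n$ be the union of the images of the branches in $\G_n$, so that $\mu(G_n)=d_t^{-n}\,\#\G_n\cdot\mu(B)$. For $n\geq j\geq N$, the set $G_n$ is contained in $F^{-(n-j)}(G_j)$, which has measure $\mu(G_j)$. Hence $\mu(G_n)$ decreases to a limit $\gamma\geq(1-\eps)\mu(B)$. If $\kappa_n$ is the number of branches in $\G_n$ whose images meet $K$, then
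\[
d_t^{-n}\kappa_n\,\mu(B)\geq\mu(K\cap G_n)\geq\mu\big(K\cap F^{-(n-j)}(G_j)\big)-\big(\mu(G_j)-\gamma\big).
\]
Let $n\to\infty$, using Theorem \ref{t:measure}(3), and then let $j\to\infty$. The right-hand side tends to $\mu(K)\gamma$. Thus $\liminf d_t^{-n}\kappa_n\geq(1-\eps)\mu(K)$.

Choose a closed concentric ball $B'\subseteq B$ containing $K$ in its interior. By Proposition \ref{p:branches}(3), for large $n$ each of these $\kappa_n$ branches $g$ maps $B$ into $B'\cap K'$, and its derivative has norm at most $1/2$ in the coordinates of $B$. So $g$ is a contraction of $B'$ and has a fixed point $p\in K'$. We have $F^n(p)=p$ and $DF^n(p)=Dg(p)^{-1}$, and the orbit of $p$ lies in $X^\circ$. Hence $p\in R_n$. These points are distinct because the images of the branches are disjoint. This proves \eqref{e:local}.

Countably many of the balls $B$ cover a set of full $\mu$-measure. By regularity of $\mu$, there are finitely many disjoint compact sets $K_i\subseteq W$, each contained in one such ball, with $\sum_i\mu(K_i)\geq\mu(W)-\eps$. Apply \eqref{e:local} to disjoint neighbourhoods $K_i'\subseteq W$ of these sets, add the inequalities, and let $\eps\to0$.
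\end{proof}

\subsection{Upper bound}\label{sub:upper}

The following lemma is from \cite[Section 5]{DNT15}. We include a proof.

\begin{lemma}\label{l:graphs}
For every smooth $(k,k)$-form $\Psi$ on $\wX\times\wX$,
\[
\lim_{n\to\infty}d_t^{-n}\int_{\wG_n}\Psi=\int\Big(\int_{\{x\}\times\wX}\Psi\Big)\,d\mu(x).
\]
\end{lemma}

\begin{proof}
Write $\Psi=h\,\omega_2^k+\Psi'$, where $h$ is a smooth function and $\Psi'$ restricts to zero on the fibres $\{x\}\times\wX$. For the first term, the assertion is Theorem \ref{t:measure}(1) when $h(x,y)=h_1(x)h_2(y)$. It extends to all $h$ by uniform approximation, since $d_t^{-n}[\wG_n]\wedge\omega_2^k$ is a probability measure.

By a partition of unity, $\Psi'$ is a finite sum of forms
\[
u\;dx_I\wedge dy_J\wedge\overline{dx_{I'}\wedge dy_{J'}}
\]
compactly supported in product charts, with $|I|+|J|=|I'|+|J'|=k$ and $\min(|J|,|J'|)<k$. By the Cauchy--Schwarz inequality, the integral of such a form over $\wG_n$ is bounded in modulus by a constant times $\big(\lambda_{|J|}(n)\lambda_{|J'|}(n)\big)^{1/2}$. This is $o(d_t^n)$ because the topological degree is dominant.
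\end{proof}

\begin{proposition}\label{p:upper}
We have $\limsup_{n\to\infty}d_t^{-n}\,\#\IP_n(f)\leq1$.
\end{proposition}

\begin{proof}
Let $0\leq\chi\leq1$ be a smooth function with compact support in $(\wX\times\wX)\setminus\wD$. The form $\Omega^k-\chi\Theta^k$ is smooth. Since $\Theta\geq0$, Proposition \ref{p:loss}(1) gives $\#\IP_n(f)\leq\int_{\wG_n}(\Omega^k-\chi\Theta^k)$. By Lemma \ref{l:graphs},
\[
\limsup_{n\to\infty}d_t^{-n}\,\#\IP_n(f)\leq\int\Big(\int_{\{x\}\times\wX}(\Omega^k-\chi\Theta^k)\Big)\,d\mu(x).
\]
Let $\chi$ increase to $1$ outside $\wD$. By monotone convergence, the right-hand side decreases to $\int\ell(\{x\}\times\wX)\,d\mu(x)$. This equals $1$ by Proposition \ref{p:loss}(2), as $\pi^{-1}(U)$ has full $\mu$-measure.
\end{proof}

\subsection{End of the proof}\label{sub:end}

\begin{proof}[Proof of Theorem \ref{t:main1}]
The map $\pi$ sends $X^\circ$ isomorphically onto an open subset of $U\setminus Y$, and $f\circ\pi=\pi\circ F$ on $X^\circ$. A repelling fixed point is isolated. So $\pi$ is injective on $R_n$, and
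\[
\pi(R_n)\subseteq\RP_n^0(X\setminus Y,f)\subseteq\IP_n^0(X\setminus Y,f)\subseteq\IP_n(f).
\]
Propositions \ref{p:lower} (with $W=\wX$) and \ref{p:upper} show that each of these sets has $d_t^n(1+o(1))$ elements.

Now let $P_n$ be as in the statement, and put $\nu_n=d_t^{-n}\sum_{a\in P_n}\delta_a$. We have just seen that $\nu_n(X)\to1$. By Proposition \ref{p:lower}, we also have $\liminf\nu_n(W)\geq(\pi_*\mu)(W)$ for every open set $W\subseteq X$. Hence $\nu_n\to\pi_*\mu$ weakly.
\end{proof}

\end{document}
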